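\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}[theorem]{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathcal G(n,r)}
\newcommand{\RT}{\mathcal T(n,r)}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ee}{\mathcal E}
\newcommand{\bv}{\mathbf v}
\newcommand{\err}{\operatorname{err}}

\title{\scshape Metric Dimension of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

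\begin{abstract}
A set of vertices of a graph is resolving if every vertex is determined by its graph distances to the vertices of that set. The metric dimension is the smallest size of a resolving set. We consider the random geometric graph with $n$ vertices and radius $r$ in a square or a torus of area $n$. We show that for all $1\ll r\le\sqrt n/4$ its metric dimension is $n/r^2+n^{1/3}r^{2/3}$, up to poly-logarithmic factors. The previous bounds were a power of $n$ apart. Up to such factors, this answers two questions of Lichev, Mitsche and Pra\l{}at. The main step is to show that the graph balls around two very close vertices do not merge as they grow. For this we prove that, in natural units and up to logarithms, the boundary of a graph ball of radius $k$ fluctuates by at most $k^{1/3}$, the order predicted by Kardar, Parisi and Zhang.
\end{abstract}

\hspace{1em}Keywords: random geometric graphs, metric dimension, localization number, first-passage percolation

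\hspace{1em}MSC Class: 05C80, 05C12, 60D05, 60K35

\section{Introduction}

\subsection{Metric dimension}

Suppose that an intruder hides at a vertex of a graph $G$, and that a sensor placed on a vertex reports its graph distance to the intruder. A vertex $s$ \emph{distinguishes} $u$ and $v$ if $d_G(s,u)\ne d_G(s,v)$, where vertices in different components are at distance $\infty$. A set of vertices is \emph{resolving} if every two distinct vertices are distinguished by one of its elements. The \emph{metric dimension} $\beta(G)$, introduced by Slater~\cite{Slater} and by Harary and Melter~\cite{HM}, is the minimum size of a resolving set.

In the \emph{localization game} the sensors may be relocated in every round, while the intruder may move along an edge. The least number of sensors that eventually locates her is the \emph{localization number} $\zeta(G)$. A resolving set locates her in the first round, so $\zeta(G)\le\beta(G)$.

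\subsection{Random geometric graphs}

The vertices of the \emph{random geometric graph} $G\in\RG$ are $n$ independent uniform points of $[0,\sqrt n]^2$, and two of them are adjacent if their Euclidean distance is at most $r$. Identifying opposite sides of the square and using the torus distance gives the model $\RT$. The average degree is of order $r^2$, and the graph becomes connected around $r=\sqrt{\log n/\pi}$; see~\cite{Penrose}. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$.

\subsection{Asymptotic notation}

We use $O$, $\Omega$, $\Theta$ and $o$ in the standard way, and $f\ll g$ means $f=o(g)$. All implicit constants are absolute. We always have $r\to\infty$, and inequalities are only claimed for sufficiently large $r$.

\subsection{Our main result}

Lichev, Mitsche and Pra\l{}at~\cite[Section~5]{LMP} proved that for $G\in\RT$ and $\log^{3/2}n\le r\le\sqrt n/4$, a.a.s.
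\[
\Omega\left(\frac n{r^2}+\frac{r^{4/3}}{\log^{1/3}n}\right)=\beta(G)=O\left(\frac{n\log^{2/3}n}{r^{2/3}}\right).
\]
They asked for the value of $\beta(G)$. We determine it up to poly-logarithmic factors, in both models and for all $r$ in this range and below.

\begin{theorem}\label{thm:main}
Let $1\ll r\le\sqrt n/4$, and let $G\in\RG$ or $G\in\RT$. Then, a.a.s.
\[
\Omega\left(\frac n{r^2}+\frac{n^{1/3}r^{2/3}}{\log^{1/3}n}\right)=\beta(G)=O\left(\frac{n\log^{20}r}{r^2}+n^{1/3}r^{2/3}\right).
\]
\end{theorem}

Thus, if $r=n^{x+o(1)}$, then $\beta(G)=n^{1-2x+o(1)}$ for $x\le1/4$ and $\beta(G)=n^{(1+2x)/3+o(1)}$ for $x\ge1/4$. The exponent is smallest at $x=1/4$, where it equals $1/2$. For $1/4<x<1/2$ neither of the earlier bounds has the right exponent. For example, at $x=3/10$ they give $2/5$ and $4/5$, and the truth is $8/15$. We have not tried to optimize the power of $\log r$.

It is also shown in~\cite{LMP} that $\zeta(G)=o(\beta(G))$ for $r\ll n^{3/10}$, and the question is raised of what happens for denser graphs. By~\cite[Theorem~1.1]{LMP}, for $G\in\RT$ and $70\sqrt{\log n}\le r<\sqrt n/4$, a.a.s.\ $\zeta(G)=O(r^{4/3}+\log^2n)$, and $\zeta(G)=\Omega(r^{4/3}/\log^{1/3}n)$ if $r\ge\log n$. Dividing these bounds by those of Theorem~\ref{thm:main} gives the following answer.

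\begin{corollary}
Let $G\in\RT$. If $70\sqrt{\log n}\le r\ll\sqrt{n/\log n}$, then a.a.s.\ $\zeta(G)=o(\beta(G))$. If $n^{1/4}\log^8n\le r<\sqrt n/4$, then a.a.s.\ $\zeta(G)/\beta(G)$ is within a factor $O(\log^{1/3}n)$ of $(r^2/n)^{1/3}$.
\end{corollary}

\subsection{Main ideas behind the proofs}

Two vertices at a small distance $\eps$ are distinguished, on average, by a fraction of order $\eps/r$ of all vertices. There are about $n\eps^2$ pairs at distance at most $\eps$, and balancing $r/\eps$ with $n\eps^2$ gives $n^{1/3}r^{2/3}$. Moreover, two vertices at distance $1/r$ have the same closed neighbourhood with probability bounded away from zero, which gives $n/r^2$. The lower bound follows these lines.

For the upper bound, an average is not enough. If the graph balls of some radius around $u$ and $v$ coincide, then so do all larger ones, and no vertex further away distinguishes $u$ and $v$. At $r=n^{1/4}$ we have to handle pairs whose neighbourhoods differ in only poly-logarithmically many vertices, and we need this difference to survive for about $n^{1/4}$ steps.

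We prove survival by a second moment argument over directions. Suppose that the boundary of the ball of radius $j$ fluctuates by $r^{-1/3}j^{\chi}$. Then, from step $j$ on, two directions evolve independently if the angle between them exceeds $r^{-2/3}j^{(\chi-1)/2}$. Scale $j$ contributes to the second moment through the product of these two quantities, which is $j^{(3\chi-1)/2}/r$. The argument therefore needs $\chi\le1/3$, with no room to spare.

To obtain this exponent, we show that the boundary of a ball is no rougher than Brownian motion. We grow two competing balls and cut the environment along the interface between them. Pushing the two halves together by $\eta$ loses the points in a thin strip at the interface. Sliding one half forward by $\delta$ gains a small triangle, of area of order $\delta^2$, at the same place. Comparing the loss with the gain shows that a certain expectation is a subsolution of the heat equation. A bootstrap then turns the Brownian bound into $\chi\le1/3$.

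\subsection{Related results}

The metric dimension of binomial random graphs was studied in~\cite{BMP,DHM}, and that of random forests in~\cite{MR}. M\"uller and Sereni~\cite{MS} studied identifying codes in random geometric graphs, where a sensor only detects its neighbours. The closest work is~\cite{LMP}, and we use three of its ideas: counting pairs with equal neighbourhoods, bounding the number of close pairs that one sensor distinguishes by a breadth-first exposure, and completing a random set of sensors to a resolving set. The upper bound in~\cite{LMP} only uses sensors adjacent to one of the two vertices to be distinguished.

D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez~\cite{DMPP} compared graph and Euclidean distances. For large $r$ and up to logarithms, their result locates the boundary of a graph ball of radius $k$ within $kr^{-1/3}$. Theorem~\ref{thm:shape} below locates it within $k^{1/3}r^{-1/3}$, for $k\le r/\log^4r$. The exponent $1/3$ is the one predicted for planar growth in~\cite{KPZ}. For rotationally invariant Riemannian first-passage percolation, an exponent strictly below $1/2$ was obtained recently in~\cite{BSS,AB}.

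We also borrow several ideas from the study of random growth. That Brownian increments and curvature together produce the exponent $1/3$ is a classical principle~\cite{HHF,KPZ}. It is rigorous in solvable models, where the law of the increments is explicit; see for example~\cite{CG}. Shear invariance for Poisson points with a quadratic cost is used in~\cite{BCK}, and competition interfaces are studied in~\cite{FP}. Lemma~\ref{lem:straight} adapts the straightness argument of Newman~\cite{Newman} and of Howard and Newman~\cite{HN}. The proof of Theorem~\ref{thm:main} does not rely on results from these papers.

\section{Preliminaries}

\subsection{Notation}

We write $\Lambda$ for the square or the torus, $\Bb(x,\rho)$ for the closed ball with center $x$ and radius $\rho$, and $|R|$ for the area of a region (or the length of an arc) $R$. We put $x_+=\max(x,0)$ and $e_\theta=(\cos\theta,\sin\theta)$. Throughout,
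\[
L=\log^2r,\qquad K_0=\lfloor r/L^2\rfloor,\qquad s_k=k^{1/3}L,\qquad \sigma_k=r^{-1/3}s_k.
\]
Note that $\sigma_k\le L$ for $k\le K_0$, and that a union of $r^{O(1)}$ events of probability $e^{-\Omega(L)}$ has probability $e^{-\Omega(L)}$.

Let $\Pp$ be a Poisson process of intensity $1$ on $\R^2$. A \emph{path} is a sequence of points of the plane in which consecutive points are at distance at most $r$, and all points except possibly the first and the last belong to $\Pp$. For $x\in\R^2$, let $N_k(x)\subseteq\R^2$ be the set of endpoints of paths from $x$ with at most $k$ steps.

\subsection{De-Poissonization}\label{sec:Poisson}

A Poisson process of intensity $1$ on $\Lambda$ has exactly $n$ points with probability $\Theta(n^{-1/2})$, and then it is distributed as the vertex set of $G$. Hence, passing from the Poisson model to $G$ increases probabilities by a factor $O(\sqrt n)$.

For local events the factor is $O(1)$. Indeed, condition on the position of one vertex, and let $R\subseteq\Lambda$ have area at most $n/4$. At a configuration of $m$ points, the law of the other vertices in $R$ has density
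\[
\frac{\Prob(\mathrm{Po}(n-|R|)=n-1-m)}{\Prob(\mathrm{Po}(n)=n-1)}=O(1)
\]
with respect to the Poisson process on $R$. We refer to~\cite{LP} for standard facts on Poisson processes, such as the Mecke formula.

\subsection{Concentration inequalities}

By Chernoff's bound, a binomial or Poisson variable with mean $\mu$ is at least $\mu/2$ with probability at least $1-e^{-\mu/8}$. By the Paley--Zygmund inequality, a variable $Z\ge0$ satisfies $\Prob(Z\ge\E Z/2)\ge(\E Z)^2/(4\,\E Z^2)$.

Suppose that a Poisson process of intensity $1$ is exposed in stages. Let $R_j$ be a region that is determined by the first $j-1$ stages and is first exposed at stage $j$, and let $X_j$ be its number of points. Then $\exp\sum_{i\le j}(X_i-(e-1)|R_i|)$ is a martingale, so
\begin{equation}\label{eq:exposure}
\Prob\Big(\sum_jX_j> 2\sum_j|R_j|+x\Big)\le e^{-x}.
\end{equation}

\section{Graph balls vs.\ Euclidean balls}

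In this section we prove the following theorem.

\begin{theorem}\label{thm:shape}
There are deterministic numbers $\rho_k=\rho_k(r)$ with
\begin{equation}\label{eq:rho}
\rho_1=r,\qquad kr-2kr^{-1/3}\le\rho_k\le kr,\qquad \rho_{i+j}\ge\rho_i+\rho_j-2r^{-1/3},
\end{equation}
such that the following event $\Ee$ has probability at least $1-e^{-L/4}$: for all $x\in\Bb(0,r^2)$ and all $1\le k\le K_0$,
\[
\Bb(x,\rho_k-\sigma_k)\subseteq N_k(x)\subseteq\Bb(x,\rho_k+\sigma_k).
\]
\end{theorem}

\subsection{A parabolic model}

We first study a model in which circles are replaced by parabolas. Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes of intensity $1$ on copies of $\R^2$, which we call \emph{layers}. The second coordinate of a point is its \emph{height}. A \emph{chain} with $k$ steps is a sequence of points $p_i=(y_i,t_i)$, $0\le i\le k$, such that $p_i\in\Pi_i$ for $0<i<k$ and
\begin{equation}\label{eq:chain}
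t_{i+1}-t_i+\tfrac12(y_{i+1}-y_i)^2\le0\qquad\text{for }0\le i<k.
\end{equation}
Let $h^p_k(x)$ be the largest $t$ for which there is a chain with $k$ steps from $p$ to $(x,t)$. The maximum is attained, since chains from $p$ that end above a given height stay in a bounded region. We omit $p$ when it is the origin, and we put
\[
X_k(x)=h_k(x)+\frac{x^2}{2k},\qquad Y_k=h_k(0),\qquad\mu_k=\E Y_k.
\]

Applying an area-preserving bijection to each layer does not change the law of $(\Pi_i)$. In particular, the model is invariant under translations. The \emph{shear} with parameter $\theta$ acts on layer $i$ by
\begin{equation}\label{eq:shear}
y'=y-i\theta,\qquad t'=t+\theta y'+i\theta^2/2.
\end{equation}
It preserves area and the left-hand side of~\eqref{eq:chain}. It also fixes the origin of layer $0$ and preserves $t+y^2/2k$ on layer $k$. Therefore, $X_k$ is a stationary process.

\begin{observation}\label{obs:mean}
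We have $0\ge Y_k\ge-k/2-(E_1+\dots+E_{k-1})$, where the $E_i$ are independent standard exponential variables. In particular, $-3k/2\le\mu_k\le0$. Moreover, $\mu_{i+j}\ge\mu_i+\mu_j-2$.
\end{observation}

\begin{proof}
Heights do not increase along a chain. For the lower bound, let $p_i$ be the highest point of $\Pi_i$ in $[-\frac12,\frac12]\times(-\infty,t_{i-1}-\frac12]$.

For the last statement, note that $h_i(x)\ge Y_i+xy-x^2/2$ for all $x$, where $y$ is the coordinate $y_{i-1}$ of a chain attaining $Y_i$. So $h_i\ge Y_i-1/2$ on one of the intervals $[-1,0]$ and $[0,1]$. The highest point of $\Pi_i$ over this interval and below $Y_i-1/2$ is reached in $i$ steps, and its expected height is $\mu_i-3/2$. From there, $j$ further steps to the vertical axis add at least $\mu_j-1/2$ in expectation, by the stationarity of $X_j$.
\end{proof}

\subsection{Comparison with Brownian motion}

The next lemma is the key to Theorem~\ref{thm:shape}.

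\begin{lemma}\label{lem:key}
Let $k\ge2$ and $a,M>0$, and put $p=(a,a^2/2k-M)$. Then,
\[
\E\big(h_k^p(0)-h_k(0)\big)_+=\E\big(X_k(a)-X_k(0)-M\big)_+\le\frac{16a}M\exp\left(-\frac{M^2}{32a}\right).
\]
\end{lemma}

\begin{proof}
For $a\ge0$ and $w\in\R$, put $p=(a,a^2/2k+w)$ and $\phi(a,w)=\E(h_k^p(0)-h_k(0))_+$. Reversing the order of the layers and negating all heights turns a chain from $(y,t')$ to $(0,t)$ into a chain from $(0,-t)$ to $(y,-t')$. Together with translation invariance, this gives
\[
\Prob\big(h_k(0)<t\le h_k^p(0)\big)=\Prob\big(X_k(0)<t\le X_k(a)+w\big)
\]
for every $t$. Integrating over $t$ proves the equality in the lemma. For the inequality we show that $\partial_a\phi\le8\,\partial_w^2\phi$ in a weak sense.

\medskip\noindent\emph{Step 1: a change of coordinates.}
Put $\nu_i=1-i/k$ and $\kappa_i=\nu_i\nu_{i+1}$. On layer $i\le k-1$ we use the coordinates $(z,\tau)$ defined by $y=\nu_iz$ and $t=\tau+\nu_iz^2/2k$. Then $\Pi_i$ has intensity $\nu_i$, the point $p$ becomes $(a,w)$, and for $i\le k-2$ condition~\eqref{eq:chain} becomes
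\[
\tau_{i+1}\le\tau_i-\kappa_i(z_{i+1}-z_i)^2/2.
\]
The height reached on the vertical axis in the last step is $t_{k-1}-y_{k-1}^2/2=\tau_{k-1}$. So the aim is now to reach a high point of layer $k-1$, with no constraint on its horizontal position. For the rest of the proof, heights and translations refer to the new coordinates.

For $q=(z,\tau)$, let $P_i(q)$ be the closed region below the parabola $x\mapsto\tau-\kappa_i(x-z)^2/2$. (For $i=k-1$ this is a half-plane.) For a set $S$, let $P_i(S)=\bigcup_{q\in S}P_i(q)$. Let $F_{k-1}(S)$ be the supremum of the heights in $S$, and define recursively
\[
F_i(S)=F_{i+1}(\Pi_{i+1}\cap P_i(S)).
\]
For deterministic $S$ put $\Phi_i(S)=\E F_i(S)$. We use the following properties.
\begin{itemize}
\item[(F1)] $F_i(S)=\sup_{q\in S}F_i(q)$, and $P_i(S)\subseteq P_i(S')$ implies $F_i(S)\le F_i(S')$.
\item[(F2)] $\Phi_i(S+(v_1,v_2))=\Phi_i(S)+v_2$.
\item[(F3)] $F_i(q)$ is at most the height of $q$ and is integrable. At any fixed $q$, it is almost surely continuous.
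\end{itemize}
Here (F1) is immediate, (F2) is translation invariance, and integrability follows as in Observation~\ref{obs:mean}. Continuity is trivial for $i=k-1$. For $i<k-1$ it holds because only points of $\Pi_{i+1}$ in a bounded region matter near $q$, and almost surely none of them is on the boundary of $P_i(q)$.

\medskip\noindent\emph{Step 2: cutting along the interface.}
Fix $a>0$ and $w$, and let $A_0=\{(0,0)\}$ and $B_0=\{(a,w)\}$. We construct nonempty sets $A_i,B_i$ in layer $i$ that lie strictly to the left and to the right of some vertical line, respectively, and have finitely many points above any given height.

Given $A=A_i$ and $B=B_i$ with $i\le k-2$, let $g_A$ and $g_B$ be the functions whose graphs bound $P_i(A)$ and $P_i(B)$. On a bounded interval, each is a maximum of finitely many parabolas. The difference $g_B-g_A$ is piecewise linear with positive slopes, and it tends to $\pm\infty$ at $\pm\infty$. Let $\xi$ be its zero, let $g=\max(g_A,g_B)$, and let $q^*=(\xi,g(\xi))$. The vertical line through $q^*$ cuts $U=P_i(A\cup B)$ into a left part $U^-\subseteq P_i(A)$ and a right part $U^+\subseteq P_i(B)$. We set
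\[
A_{i+1}=\Pi_{i+1}\cap U^-,\qquad B_{i+1}=\Pi_{i+1}\cap U^+.
\]
Almost surely these sets have the required properties.

For $\bv\in\R^2$, let $f_i(\bv)=\E\,\Phi_i(A_i\cup(B_i+\bv))$, which is finite. Then $f_0(\bv)=\phi((a,w)+\bv)+\mu_k$. The function $f_{k-1}$ does not depend on $v_1$ and is convex in $v_2$. Moreover,
\begin{equation}\label{eq:telescope}
f_0(\bv)=f_{k-1}(\bv)+\sum_{i=0}^{k-2}\E\err_i(\bv),
\end{equation}
where
\[
\err_i(\bv)=\Phi_i(A_i\cup(B_i+\bv))-\E\big[\Phi_{i+1}(A_{i+1}\cup(B_{i+1}+\bv))\mid A_i,B_i\big].
\]

\medskip\noindent\emph{Step 3: one layer.}
Fix $i$ and condition on $A=A_i$ and $B=B_i$. Write $\Pi=\Pi_{i+1}$, $F=F_{i+1}$, $\nu=\nu_{i+1}$, $\kappa=\kappa_i$ and $\kappa'=\kappa_{i+1}$, and note that $\kappa+\kappa'\le2\nu$. Put $U_\bv=P_i(A)\cup(P_i(B)+\bv)$. Both terms of $\err_i(\bv)$ are expectations of $F$ at a Poisson process. The two intensities are
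\begin{equation}\label{eq:intensities}
\nu\mathbf 1_{U_\bv}\qquad\text{and}\qquad\nu(\mathbf 1_{U^-}+\mathbf 1_{U^++\bv}),
\end{equation}
and $U^-\cup(U^++\bv)\subseteq U_\bv$. In particular, $\err_i(0,0)=0$. For a region $V$, let
\[
\Gamma_V(q)=\E\big(F(q)-F(\Pi\cap V)\big)_+
\]
be the expected gain from adding $q$ to $\Pi\cap V$. It is non-increasing in $V$, continuous in $q$ by (F3), and unchanged if $V$ and $q$ are translated together.

Take the parabola of $A$ that coincides with $g_A$ just to the left of $\xi$, and a parabola of $B$ through $q^*$. Write their slopes at $\xi$ as $\gamma-D/2$ and $\gamma+D/2$. Then $D>0$, and
\begin{equation}\label{eq:valley}
g(\xi+s)\ge g(\xi)+\gamma s+D|s|/2-\kappa s^2/2\qquad\text{for all }s.
\end{equation}

\begin{claim}\label{cl:vertical}
For $\delta>0$ we have $\err_i(0,\pm\delta)\ge0$, and $\liminf_{\delta\downarrow0}\delta^{-2}\err_i(0,\delta)\ge\nu\,\Gamma_U(q^*)/(2D)$.
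\end{claim}

\begin{proof}[Proof of the claim]
For vertical $\bv$, the regions $U^-$ and $U^++\bv$ do not overlap. Hence the first intensity in~\eqref{eq:intensities} dominates the second, and $\err_i(\bv)\ge0$.

Let $\bv=(0,\delta)$ and $V=U^-\cup(U^++\bv)$. Let $T$ be the region to the left of $\xi$ that lies above the chosen parabola of $A$ and below the chosen parabola of $B$ raised by $\delta$. It has area $\delta^2/(2D)$ and shrinks to $q^*$ as $\delta\to0$. For small $\delta$ we have $T\subseteq U_\bv\setminus V$, and so
\[
\err_i(\bv)\ge(1-e^{-\nu|T|})\inf_{q\in T}\Gamma_V(q).
\]
Since $V\subseteq U+\bv$, we have $\Gamma_V(q)\ge\Gamma_U(q-\bv)$. The claim follows from the continuity of $\Gamma_U$.
\end{proof}

\begin{claim}\label{cl:horizontal}
For $\eta>0$, the quantity $-\eta^{-1}\err_i(-\eta,0)$ is bounded above by a constant depending only on $k$. Its upper limit as $\eta\downarrow0$ is at most $4\nu\,\Gamma_U(q^*)/D$.
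\end{claim}

\begin{proof}[Proof of the claim]
We start with a condition under which a point $q=(z,\tau)$ is of no use. Suppose that $s_-\le0\le s_+$ and that, for some real $\gamma'$,
\begin{equation}\label{eq:shield}
q_\pm=q+(s_\pm,\tau_\pm)\qquad\text{with}\qquad\tau_\pm\ge\gamma's_\pm+\kappa's_\pm^2/2.
\end{equation}
At any $x$, the parabola of $q_\pm$ exceeds that of $q$ by at least $s_\pm(\gamma'+\kappa'(x-z))$. One of these two numbers is non-negative, so $P_{i+1}(q)\subseteq P_{i+1}(\{q_-,q_+\})$.

Let $\bv=(-\eta,0)$. The regions $U^-$ and $U^++\bv$ overlap only in the part of $U^-$ over $[\xi-\eta,\xi]$. By (F1), the gain from adding several points is at most the sum of the individual gains. Thus~\eqref{eq:intensities} gives
\begin{equation}\label{eq:strip}
-\err_i(\bv)\le\nu\int_{\xi-\eta}^{\xi}\int_0^\infty\Gamma_{U_\bv}\big((x,g(x)-b)\big)\,db\,dx.
\end{equation}

We first bound the integrand uniformly. The point $q=(x,g(x)-b)$ lies at depth $b$ below a parabola of $A$. Let $\gamma'$ be the slope of this parabola at $x$. Since $\kappa\le1$, the region $U_\bv$ contains $q+(s,\gamma's+\tau')$ whenever $|s|\le1$ and $\tau'\le b-1/2$. Among the points of $\Pi$ of this form, let $q_-$ and $q_+$ maximize $\tau'$ subject to $s\le0$ and $s\ge0$, respectively. The maxima are $b-1/2-E_\pm/\nu$, where $E_\pm$ are standard exponential variables. After raising $q_\pm$ by $(1+\max(E_-,E_+)/\nu-b)_+$, condition~\eqref{eq:shield} holds. Conditionally on $\Pi$, adding $q$ therefore gains no more than raising all of $\Pi\cap U_\bv$ by this amount. By (F2),
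\[
\Gamma_{U_\bv}(q)\le\E\big(1+\max(E_-,E_+)/\nu-b\big)_+.
\]
The right-hand side is integrable over $b\ge0$, which proves the first statement.

Now let $\eta\to0$. Almost surely, each point of $\Pi\cap U$ belongs to $U_\bv$ for all small $\eta$, so $\liminf F(\Pi\cap U_\bv)\ge F(\Pi\cap U)$. Also, $F(\Pi\cap U_\bv)$ is at least the integrable variable $F(\Pi\cap P_i(A))$. By (F3), the reverse Fatou lemma and the uniform bound,
\begin{equation}\label{eq:limit}
\limsup_{\eta\downarrow0}\frac{-\err_i(-\eta,0)}{\eta}\le\nu\int_0^\infty\Gamma_U(q^*-(0,b))\,db=\nu\int_0^\infty\Gamma_{U+(0,b)}(q^*)\,db.
\end{equation}

By~\eqref{eq:valley}, a point $q^*+(s,\tau')$ outside $U$ with $|s|\le D/(\kappa+\kappa')$ satisfies $\tau'\ge\gamma s+\kappa's^2/2$. Suppose that $\Pi$ has such a point in the band $(U+(0,b))\setminus U$ on each side of $\xi$. Then~\eqref{eq:shield} holds for $q^*$, and adding $q^*$ gains nothing. On each side, the relevant part of the band has area $bD/(\kappa+\kappa')\ge bD/(2\nu)$. The points in the band are independent of $\Pi\cap U$ and of the later layers, so
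\[
\Gamma_{U+(0,b)}(q^*)\le2e^{-bD/2}\,\Gamma_U(q^*).
\]
Substituting this into~\eqref{eq:limit} proves the claim.
\end{proof}

\noindent\emph{Step 4: the maximum principle.}
We insert the two claims into~\eqref{eq:telescope}. Their one-sided bounds allow us to apply Fatou's lemma, and we obtain, for all $a>0$ and $w\in\R$,
\begin{equation}\label{eq:heat}
\limsup_{\eta\downarrow0}\frac{\phi(a,w)-\phi(a-\eta,w)}{\eta}\le8\liminf_{\delta\downarrow0}\frac{\phi(a,w+\delta)+\phi(a,w-\delta)-2\phi(a,w)}{\delta^2}.
\end{equation}
By (F1)--(F3), the function $\phi$ is continuous, $\phi(0,w)=w_+$, and $\phi(a,w)\le w_++|\mu_k|$. For $\lambda,\epsilon>0$, let
\[
\psi(a,w)=\lambda^{-1}e^{\lambda w+8\lambda^2a}+\epsilon\big(\sqrt{1+w^2}+9a\big).
\]
Then $\partial_a\psi>8\,\partial_w^2\psi$ everywhere, and $\psi\ge\phi$ when $a=0$. On any strip $[0,a_0]\times\R$, the function $\phi-\psi$ tends to $-\infty$ as $|w|\to\infty$, so it has a maximum. If the maximum were attained at a point with $a>0$, then~\eqref{eq:heat} would give $\partial_a\psi\le8\,\partial_w^2\psi$ there. Hence it is attained at $a=0$, and $\phi\le\psi$. We finish by letting $\epsilon\to0$ and taking $w=-M$ and $\lambda=M/(16a)$.
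\end{proof}

\subsection{Cube-root fluctuations}

Next we show that a chain which wanders far, or makes a long step, is no more likely than a chain which ends much higher.

\begin{observation}\label{obs:detour}
Let $b\in\mathbb Z$ and $t\in\R$, and consider chains with $k$ steps from the origin to $(0,t)$.
\begin{itemize}
\item[(a)] For $0<j<k$, one with $|y_j-b|\le1/2$ exists with probability at most $\Prob(Y_k\ge t+2(b^2-|b|)/k)$.
\item[(b)] For $0\le j<k$, one with $|y_{j+1}-y_j-b|\le1/2$ exists with probability at most $\Prob(Y_k\ge t+(b^2-|b|)/2)$.
\end{itemize}
\end{observation}

\begin{proof}
For (a), put $\theta=b/j$ and $\theta'=-b/(k-j)$. Apply~\eqref{eq:shear} to the layers $i\le j$, and map the layers $i>j$ by
\[
y'=y-b-(i-j)\theta',\qquad t'=t+\theta'y'+\tfrac12\big(j\theta^2+(i-j)\theta'^2-|\theta-\theta'|\big).
\]
These maps preserve area. The left-hand side of~\eqref{eq:chain} changes only for $i=j$, where it changes by $(\theta'-\theta)(y_j-b)-|\theta-\theta'|/2\le0$. So the image is a chain from the origin to the vertical axis, and its final height is $t+\frac12(b^2-|b|)(\frac1j+\frac1{k-j})\ge t+2(b^2-|b|)/k$.

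For (b), translate the layers $i>j$ by $(-b,(b^2-|b|)/2)$. The image is a chain ending at $(-b,t+(b^2-|b|)/2)$, and $h_k(-b)$ is distributed as $Y_k-b^2/2k$.
\end{proof}

\begin{lemma}\label{lem:concentration}
For $1\le k\le K_0$ we have $\Prob(|Y_k-\mu_k|\ge s_k/4)\le e^{-L/2}$.
\end{lemma}

\begin{proof}
Since $Y_1=0$, assume that $k\ge2$. Let $m$ be a median of $Y=Y_k$, and put $\varpi(M)=\Prob(|Y-m|>M)$. Let $M_0=3k+2L\le r$. By Observation~\ref{obs:mean} and $\E e^{E_i/2}=2$, we have $\Prob(Y<-M_0)\le e^{-L}$. Hence $-M_0\le m\le0$ and $\varpi(M_0)\le e^{-L}$. We will show that
\begin{equation}\label{eq:bootstrap}
\varpi\big(42(kM)^{1/4}L^{1/2}\big)\le r^3\big(\varpi(M)+e^{-L}\big)\qquad\text{for }1\le M\le M_0.
\end{equation}

Let $W=4\sqrt{kM}$, and define $Y^W$ like $Y$ but using only chains with all $|y_i|\le W$. If $Y\ne Y^W$, then either $Y<m-M$, or some chain to $(0,m-M)$ has $|y_j-b|\le1/2$ for some $j$ and some integer $b$ with $|b|\ge3\sqrt{kM}$. For given $j$ and $b$, Observation~\ref{obs:detour}(a) bounds the probability of the latter event by $\Prob(Y\ge m-M+b^2/k)$. This is at most $\varpi(M)$, and it is zero if $b^2>2kM_0$. Thus $\Prob(Y\ne Y^W)\le r^2\varpi(M)$.

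Put $a=3W$, $M'=\sqrt{32aL}$ and $p=(a,a^2/2k-M')$. The variable $Y'=h_k^p(a)-a^2/2k+M'$ is a translated copy of $Y$. Its confined version depends only on the points with $|y-a|\le W$, and so it is independent of $Y^W$. Hence the law of $(Y,Y')$ is within total variation distance $4r^2\varpi(M)$ of the law of two independent copies of $Y$.

On the other hand, $h_k^p(a)-h_k^p(0)-a^2/2k$ is distributed as $X_k(0)-X_k(-a)$, and hence as $X_k(a)-X_k(0)$. By Lemma~\ref{lem:key} and Markov's inequality, with probability at least $1-re^{-L}$ we have both
\[
h_k^p(a)-h_k^p(0)-a^2/2k\le M'+1\qquad\text{and}\qquad h_k^p(0)\le Y+1,
\]
and then $Y'-Y\le2M'+2$. For two independent copies of $Y$, the difference exceeds $x$ with probability at least $\varpi(x)/4$. Since $2M'+2\le42(kM)^{1/4}L^{1/2}$, this proves~\eqref{eq:bootstrap}.

Let $M_*=42^{4/3}k^{1/3}L^{2/3}$. One application of~\eqref{eq:bootstrap} replaces $M/M_*$ by its fourth root. Starting from $M_0$, after $O(\log\log r)$ applications we get
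\[
\varpi(2M_*)\le r^{O(\log\log r)}e^{-L}\le e^{-L/2}.
\]
As $\E(Y-m)^2=O(r^2)$, the Cauchy--Schwarz inequality gives $|\mu_k-m|\le2M_*+1$. The lemma follows because $M_*=o(s_k)$.
\end{proof}

\subsection{Back to the random geometric graph}

We will use the following geometric fact twice.

\begin{observation}\label{obs:segment}
Let $k\ge2$ and $T\ge kr-r/100$. If $|p|\le(k-1)r$ and $|p-Te_\theta|\le r$, then $\Bb(p,r)$ contains $te_\theta$ for all $t\in[kr-3r/2,\,T]$.
\end{observation}

\begin{proof}
We have $(k-1)r-r/100\le p\cdot e_\theta\le(k-1)r$. So $T-p\cdot e_\theta\ge0.99r$, and $p$ is within $0.15r$ of the line $\R e_\theta$. Hence $\Bb(p,r)$ contains both ends of the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Put $\rho_k=kr+r^{-1/3}\mu_k$. Then~\eqref{eq:rho} follows from Observation~\ref{obs:mean}, and $\rho_k\pm3\sigma_k=kr+o(r)$ for $k\le K_0$. The case $k=1$ is trivial, so let $2\le k\le K_0$. We first fix two points $x,z$, write $|x-z|=kr+r^{-1/3}t$, and prove the following.
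\begin{itemize}
\item[(i)] If $t\ge\mu_k+s_k/2$, then $\Prob(z\in N_k(x))\le e^{-L/2}$.
\item[(ii)] If $\mu_k-2s_k\le t\le\mu_k-s_k/2$, then $\Prob(z\notin N_k(x))\le r^2e^{-L/2}$.
\end{itemize}

We may assume that $x=0$ and that $z$ is on the positive vertical axis. For $|t'|<r^{4/3}/2$, identify the point $(r^{1/3}y,\,ir+r^{-1/3}t')$ of the plane with the point $(y,t')$ of layer $i$. This preserves area, and different layers correspond to disjoint slabs. So we may take the $\Pi_i$ to agree with $\Pp$ on these slabs. A step from one slab to the next, with increments $\Delta y$ and $\Delta t$, has length at most $r$ exactly when $(\Delta y)^2\le r^{4/3}$ and
\[
\Delta t\le r^{4/3}\Big(\sqrt{1-r^{-4/3}(\Delta y)^2}-1\Big).
\]
The right-hand side lies between $-(\Delta y)^2/2-r^{-4/3}(\Delta y)^4/2$ and $-(\Delta y)^2/2$.

In case (i), $|z|\ge kr-o(r)$. A path from $0$ to $z$ with at most $k$ steps must then have exactly $k$ steps, with its $i$-th point in the $i$-th slab. It is therefore a chain, and $Y_k\ge t$. So (i) follows from Lemma~\ref{lem:concentration}.

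For (ii), put $\eta=s_k/(4k)$ and raise each $\Pi_i$ by $i\eta$. By Lemma~\ref{lem:concentration}, the raised processes contain a chain from the origin to $(0,\mu_k-s_k/4)$, except with probability $e^{-L/2}$. A step with $|\Delta y|>2\sqrt{s_k}$ corresponds in Observation~\ref{obs:detour}(b) to an integer $b$ with $(b^2-|b|)/2\ge b^2/4\ge s_k/2$. Each pair $(j,b)$ thus has probability at most $e^{-L/2}$, and probability zero if $b^2/4>|\mu_k|+s_k$. Hence, with probability at least $1-r^2e^{-L/2}$, there is such a chain with all $|\Delta y|\le2\sqrt{s_k}$. Lower its $i$-th point by $i\eta$ for every $i$, and then lower the endpoint to height $t$. All its points now lie in the slabs, and all steps satisfy $\Delta t\le-(\Delta y)^2/2-\eta$. Since $k\le r/L^2$, we have $r^{-4/3}(\Delta y)^4/2\le8r^{-4/3}s_k^2\le\eta$. So we have found a path from $0$ to $z$, which proves (ii).

Now take a grid of mesh $r^{-3}$ in $\Bb(0,3r^2)$. To all pairs of grid points and all $k$, apply (i) with radius $r+r^{-2}$ and (ii) with radius $r-r^{-2}$, keeping $L$ and $K_0$ as they are. The proofs are unaffected, and $\rho_k$ and $\sigma_k$ change only by $O(1/r)=o(\sigma_1)$. All these statements hold simultaneously with probability at least $1-r^{O(1)}e^{-L/2}\ge1-e^{-L/4}$. Moving the ends of a path to or from their nearest grid points changes each step by less than $r^{-2}$. It follows that, for every $x\in\Bb(0,r^2)$, the set $N_k(x)$ is contained in $\Bb(x,\rho_k+\sigma_k)$ and contains the circle of radius $\rho_k-\sigma_k$ around $x$.

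By Observation~\ref{obs:segment}, applied to the penultimate point of a path to this circle, $N_k(x)$ also contains all points at distance between $kr-3r/2$ and $\rho_k-\sigma_k$ from $x$. The points closer to $x$ lie in $N_{k-1}(x)$ by induction.
\end{proof}

\section{Upper bound}

We first work with the Poisson process $\Pp$, and show that a small displacement of the starting point is still visible after many steps. Fix $1\le k\le K_0$, and put
\[
t_0=kr-r/10,\qquad W_i=r^{1/3}i^{2/3}L.
\]
Note that $W_i=o(r)$ for $i\le K_0$. A path $p_j,p_{j+1},\dots,p_k$ is \emph{$\theta$-straight} if $p_k$ is on the line $\R e_\theta$ and every $p_i$ is within distance $W_i$ of this line.

\begin{lemma}\label{lem:straight}
On the event $\Ee$, every point $te_\theta\in N_k(0)$ with $t\ge t_0$ is the end of a $\theta$-straight path $0=p_0,p_1,\dots,p_k$.
\end{lemma}

\begin{proof}
We construct the path backwards from $p_k=te_\theta$. Suppose that $j\ge2$, $p_j\in N_j(0)$ and $|p_j|\ge jr-r/10$. Let $p_j'$ be the point on the ray from $0$ through $p_j$ with $|p_j'|=\max(|p_j|,\rho_j-\sigma_j)$. Then $p_j'\in N_j(0)$. Let $p_{j-1}\in\Pp\cap N_{j-1}(0)$ be the penultimate point of a path with $j$ steps from $0$ to $p_j'$. By Observation~\ref{obs:segment} we have $|p_{j-1}-p_j|\le r$, and by~\eqref{eq:rho},
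\[
|p_{j-1}|\ge\rho_j-\sigma_j-r\ge\rho_{j-1}-2\sigma_{j-1}.
\]
So the construction can be continued, and it produces a path. To check that the path is $\theta$-straight we may replace $p_k$ by $p_k'$, and then $|p_j|\ge\rho_j-2\sigma_j$ for all $j\ge 1$.

Let $1\le i<j\le\min(2i,k)$, and let $\omega$ be the angle between $p_i$ and $p_j$. Projecting onto the direction of $p_j$ gives $|p_j-p_i|\ge|p_j|-|p_i|\cos\omega$. By $\Ee$ and~\eqref{eq:rho},
\[
|p_i|(1-\cos\omega)\le|p_i|+|p_j-p_i|-|p_j|\le(\rho_i+\sigma_i)+(\rho_{j-i}+\sigma_{j-i})-(\rho_j-2\sigma_j)=O(\sigma_i).
\]
Hence $\omega=O(\sqrt{\sigma_i/(ir)})=O(r^{-2/3}i^{-1/3}L^{1/2})$. Summing along the indices $i,2i,4i,\dots,k$ gives a bound of the same order for the angle between $p_i$ and $e_\theta$. So $p_i$ is within $O(r^{1/3}i^{2/3}L^{1/2})\le W_i$ of the line.
\end{proof}

For $0\le b\le r/10$, let $H_\theta(b)$ be the largest $t\ge t_0$ such that there is a $\theta$-straight path from $p_0=be_\theta$ to $p_k=te_\theta$. If there is no such $t$, put $H_\theta(b)=t_0$. Since steps have length at most $r$, for $0<i<k$ the point $p_i$ of such a path lies in the box
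\[
Q_i^\theta=\{p:\ |p\cdot e_\theta-ir|\le r/10,\ \operatorname{dist}(p,\R e_\theta)\le W_i\}.
\]
This has three consequences. First, $H_\theta(b)$ depends only on the points of $\Pp$ in $Q_1^\theta,\dots,Q_{k-1}^\theta$. Second, $H_\theta(b)$ is non-decreasing in $b$, because increasing $b$ shortens the first step. Third, every $te_\theta$ with $t_0<t\le H_\theta(b)$ is the end of such a path, because decreasing $t$ shortens the last step.

The box $Q_i^\theta$ lies at distance between $ir-r/10$ and $ir+r/5$ from the origin, and within angle
\[
\alpha_i=2W_i/(ir)=2r^{-2/3}i^{-1/3}L
\]
of $e_\theta$. Therefore,
\begin{equation}\label{eq:disjoint}
Q_i^\theta\cap Q_{i'}^{\theta'}=\emptyset\qquad\text{if $i\ne i'$, or if the angle between $e_\theta$ and $e_{\theta'}$ exceeds $2\alpha_i$.}
\end{equation}
The product $\alpha_i\sigma_i=2L^2/r$ does not depend on $i$. This is where the exponent $1/3$ enters the next lemma.

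\begin{lemma}\label{lem:survival}
Let $L^5/r\le\eps\le r/20$, let $J$ be an arc of directions of length $\pi/50$, and put $Z_\theta=H_\theta(\eps)-H_\theta(0)$. Then, with probability $1-e^{-\Omega(L)}$,
\[
\int_JZ_\theta\,d\theta\ge|J|\eps/800.
\]
\end{lemma}

\begin{proof}
For $k=1$ we have $Z_\theta=\eps$, so let $k\ge2$. Note that $0\le Z_\theta\le r$. Define $\tilde H$ like $H_\theta(0)$ but without the restriction $t\ge t_0$, with value $-\infty$ if there is no path. Translation along $e_\theta$ shows that $H_\theta(b)$ is distributed as $\max(t_0,\tilde H+b)$. On $\Ee$ we have $\tilde H\ge t_0$ by Lemma~\ref{lem:straight}. Hence
\begin{equation}\label{eq:first}
\eps/2\le\E Z_\theta\le\eps.
\end{equation}
For the second moment, we dominate $Z_\theta$ by a variable that ignores the first steps.

\begin{claim}\label{cl:restart}
For $2\le j\le k$ there is a variable $Z_\theta^j\ge0$, depending only on the points in the boxes $Q_i^\theta$ with $j\le i<k$, such that $\E Z_\theta^j\le\eps+3L\sigma_j$, and $Z_\theta\le Z_\theta^j$ on $\Ee$.
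\end{claim}

\begin{proof}[Proof of the claim]
On $\Ee$ we have $H_\theta(\eps)\le\rho_k+\sigma_k+\eps$ and, by Lemma~\ref{lem:straight}, $H_\theta(0)\ge\rho_k-\sigma_k$. So for $j=k$ we may take the constant $\eps+2\sigma_k$.

Let $j<k$. For $b\le jr+r/10$, let $H^j(b)$ be the largest $t\ge t_0$ such that there is a $\theta$-straight path $p_j,\dots,p_k=te_\theta$ with $p_j\in\Pp$ and $p_j\cdot e_\theta\le b$. If there is none, put $H^j(b)=t_0$. Such a path again has $p_i\in Q_i^\theta$ for $j\le i<k$. Define
\[
b^+=\rho_j+\sigma_j+\eps,\qquad b^-=\rho_j-(L+1)\sigma_j,\qquad Z_\theta^j=H^j(b^+)-H^j(b^-)\ge0.
\]
The translation argument above gives $\E Z_\theta^j\le b^+-b^-\le\eps+3L\sigma_j$.

Assume that $\Ee$ holds. The $j$-th point of a path from $\eps e_\theta$ satisfies $p_j\cdot e_\theta\le b^+$, and so $H_\theta(\eps)\le H^j(b^+)$. Conversely, if $p_j\in Q_j^\theta$ and $p_j\cdot e_\theta\le b^-$, then
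\[
|p_j|\le b^-+W_j^2/(jr)=\rho_j-\sigma_j,
\]
so $p_j\in N_j(0)$. The end of any path counted in $H^j(b^-)$ is therefore in $N_k(0)$, and Lemma~\ref{lem:straight} gives $H^j(b^-)\le H_\theta(0)$.
\end{proof}

Let $\theta,\theta'\in J$ and $\omega=|\theta-\theta'|$. If $\omega>2\alpha_1$, then $Z_\theta$ and $Z_{\theta'}$ are independent by~\eqref{eq:disjoint}, and $\E Z_\theta Z_{\theta'}\le\eps^2$. Otherwise, let $j\in[2,k]$ be the largest index with $\omega\le2\alpha_{j-1}$. Then $j=k$ or $\omega>2\alpha_j$, and in both cases $Z_\theta$ and $Z_{\theta'}^j$ are independent. Moreover, $\omega\sigma_j\le2\alpha_{j-1}\sigma_j\le6L^2/r$. By~\eqref{eq:first} and Claim~\ref{cl:restart}, for every $\omega$ we have
\[
\E Z_\theta Z_{\theta'}\le\eps^2+3\eps L\min\left(L,\frac{6L^2}{r\omega}\right)+r^2e^{-L/4}.
\]

Let $I\subseteq J$ be an arc of length $|J|/(2L)$, and put $Z(I)=\int_IZ_\theta\,d\theta$. Then $\E Z(I)\ge|I|\eps/2$. Since $|I|\eps=\Omega(L^4/r)$ and $\log r=o(L)$,
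\[
\E Z(I)^2\le(1+o(1))|I|^2\eps^2+O\left(|I|\eps\,\frac{L^3\log r}r\right)\le2|I|^2\eps^2.
\]
By the Paley--Zygmund inequality, $Z(I)\ge|I|\eps/4$ with probability at least $1/32$. The arc $J$ contains $\lfloor L\rfloor$ such arcs separated by gaps of length $|I|>2\alpha_1$, and their variables $Z(I)$ are independent by~\eqref{eq:disjoint}. By Chernoff's bound, with probability $1-e^{-\Omega(L)}$ at least $L/100$ of them satisfy $Z(I)\ge|I|\eps/4$. The lemma follows.
\end{proof}

We now return to the graph $G$, and put
\[
K=\left\lfloor\min\left(\frac r{L^2},\frac{\sqrt n}{4r}\right)\right\rfloor\ge1.
\]
Let $\mathcal J$ consist of the eight arcs of length $\pi/50$ whose midpoints are $\pi/6$ or $\pi/3$ modulo $\pi/2$. For $J\in\mathcal J$, let $J^+$ be the arc with the same midpoint and twice the length. In the square, we say that $J$ is \emph{available} at $u$ if the sector with apex $u$, radius $1.1Kr$ and directions $J^+$ lies in the square. In the torus, every arc is available at every point.

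A vertex $s$ is a \emph{$(J,\eps)$-witness} for a vertex $u$ if there are $k\le K$ and a vertex $p$ such that
\[
d_G(u,s)>k,\qquad d_G(p,s)\le k-1,\qquad|p-u|\le r+\eps,
\]
and the direction of $p-u$ is in $J^+$.

\begin{lemma}\label{lem:witness}
Condition on the position of a vertex $u$. Let $J\in\mathcal J$ be available at $u$, and let $L^5/r\le\eps\le r/20$. Then, with probability $1-e^{-\Omega(L)}$, the vertex $u$ has $\Omega(\eps rK^2)$ many $(J,\eps)$-witnesses.
\end{lemma}

\begin{proof}
The set of witnesses is determined by the vertices in $\Bb(u,1.1Kr)$. This ball has radius at most $0.275\sqrt n$, so its area is at most $n/4$, and on the torus it induces the same graph as in the plane. By Subsection~\ref{sec:Poisson}, we may take $u$ as the origin and assume that the other vertices in the ball are the points of $\Pp$ that lie in the ball and in $\Lambda$.

For each $k\le K$, with $H_\theta$ defined for this $k$, let
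\[
R_k=\{te_\theta:\ \theta\in J,\ H_\theta(0)<t\le H_\theta(\eps)\}.
\]
These regions are disjoint. By Lemma~\ref{lem:survival}, with probability $1-e^{-\Omega(L)}$ we have $|R_k|=\Omega(kr\eps)=\Omega(L^5)$. The region $R_k$ is determined by the points in $\Bb(0,(k-1)r+r/5)$ and lies outside this ball. Given these points, the number of points in $R_k$ is Poisson with mean $|R_k|$. Hence, with probability $1-e^{-\Omega(L)}$, the event $\Ee$ holds and $\bigcup_kR_k$ contains $\Omega(\eps rK^2)$ points of $\Pp$.

Let $s=te_\theta\in R_k$ be one of them. Since $t>H_\theta(0)$, Lemma~\ref{lem:straight} gives $s\notin N_k(0)$, and so $d_G(u,s)>k$. Since $t\le H_\theta(\eps)$, there is a $\theta$-straight path $\eps e_\theta,p_1,\dots,p_k=s$. The points $p_1,\dots,p_k$ lie in the sector of radius $1.1Kr$ with directions $J^+$, so they are vertices of $G$. Thus $s$ is a witness, with $p=p_1$.
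\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Put $\eps_0=\max(L^5/r,(r/n)^{1/3})=o(1)$. We have to show that a.a.s.\ $\beta(G)=O(n\eps_0^2)$. Whichever term attains the minimum in the definition of $K$, we have
\begin{equation}\label{eq:balance}
\eps_0^3\,rK^2=\Omega(1).
\end{equation}

Tessellate $\Lambda$ into square cells with side between $r/400$ and $r/200$. Call a vertex $u$ \emph{good} if every cell meeting $\Bb(u,r)$ contains a vertex, and the conclusion of Lemma~\ref{lem:witness} holds for all $J$ available at $u$ and all $\eps=2^i\eps_0\le r/20$ with integer $i\ge0$. A given vertex is good with probability $1-e^{-\Omega(L)}$. By Markov's inequality, a.a.s.\ at most $n/r^2$ vertices are not good. Let $S_1$ consist of these vertices and of one vertex from each nonempty cell. Then $|S_1|=O(n/r^2)=O(n\eps_0^2)$.

Consider two good vertices $u,v$ at distance $\ell$. If $\ell>1.5r$, then the chosen vertex in the cell of $u$ distinguishes them. Suppose that $\ell\le1.5r$. Then the two arcs of $\mathcal J$ in some quadrant are available at both $u$ and $v$. Indeed, in the square we may assume by symmetry that the midpoint of $u$ and $v$ is in $[0,\sqrt n/2]^2$. Then $u,v\in[0,0.69\sqrt n]^2$, and the first quadrant works. The line perpendicular to $v-u$ makes an angle of at least $\pi/12$ with the midpoint of one of these two arcs, say $J$. Since $\sin(\pi/12-\pi/50)>1/6$, after possibly exchanging $u$ and $v$ we have
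\begin{equation}\label{eq:direction}
(v-u)\cdot e_\theta\ge\ell/6\qquad\text{for all }\theta\in J^+.
\end{equation}

If $r/6\le\ell\le1.5r$, take $\theta\in J$ and a vertex $s\in S_1$ within $r/100$ of $v+\frac{71}{72}re_\theta$. Then $|s-v|<r$, while~\eqref{eq:direction} gives $(s-u)\cdot e_\theta>r$. (On the torus we compute with a lift in which $|s-u|\le2.5r$; the other lifts of $u$ are at distance at least $1.5r$ from $s$.) So $s$ distinguishes $u$ and $v$.

If $12\eps_0\le\ell<r/6$, choose $\eps=2^i\eps_0$ in $(\ell/24,\ell/12]$. Let $s$ be a $(J,\eps)$-witness for $u$, with $k$ and $p$ as in the definition. Since $d_G(u,s)>k$, we have $|p-u|>r>6\ell$. By~\eqref{eq:direction},
\[
|p-v|^2\le|p-u|^2-|p-u|\ell/3+\ell^2\le(|p-u|-\ell/12)^2\le r^2.
\]
Hence $d_G(v,s)\le k<d_G(u,s)$. So $u$ and $v$ are distinguished by $\Omega(\ell rK^2)$ vertices.

Now let $S_2$ contain each vertex independently with probability $\eps_0^2$. By~\eqref{eq:balance} and the cases above, there is a constant $c>0$ such that any pair of vertices at distance $\ell$ is left undistinguished by $S_1\cup S_2$ with probability $O(e^{-c\ell/\eps_0})$. (For $\ell<12\eps_0$ this is trivial.) Adding one vertex from each undistinguished pair gives a resolving set. Taking the expectation over $S_2$, we get
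\[
\beta(G)\le|S_1|+n\eps_0^2+O(\Sigma),\qquad\text{where}\qquad\Sigma=\sum_{\{u,v\}}e^{-c\,d_T(u,v)/\eps_0}
\]
and $d_T$ is the torus distance, which is at most the Euclidean one. The terms of $\Sigma$ lie in $[0,1]$ and, by translation invariance, are pairwise independent. So the variance of $\Sigma$ is at most $\E\Sigma=\Theta(n\eps_0^2)$, which tends to infinity. By Chebyshev's inequality, a.a.s.\ $\Sigma=O(n\eps_0^2)$.
\end{proof}

\section{Lower bound}

Both arguments in this section follow the approach of~\cite{LMP}. We work with a Poisson process of intensity $1$ on $\Lambda$. All failure probabilities are $o(n^{-1/2})$, so the conclusions hold a.a.s.\ for $G$.

We start with an estimate for unions of balls, whose idea goes back to Kneser~\cite{Kneser}.

\begin{observation}\label{obs:Kneser}
Let $S\subseteq\Lambda$ be finite and let $0<\eps<r$. Among the points of $\Lambda$ at distance at most $r$ from $S$, those at distance more than $r-\eps$ make up a fraction at most $2\eps/r$ of the area.
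\end{observation}

\begin{proof}
For $p\in S$, let $C_p$ be the set of points of $\Lambda\cap\Bb(p,r)$ for which $p$ is a nearest point of $S$. Up to null sets, the $C_p$ partition the region in question, and $C_p$ is star-shaped with respect to $p$. Contracting $C_p$ towards $p$ by the factor $1-\eps/r$ gives a subset of $C_p\cap\Bb(p,r-\eps)$ of area at least $(1-2\eps/r)|C_p|$.
\end{proof}

Put $\eps=(r\log n/n)^{1/3}=o(1)$, and call a pair of vertices \emph{close} if their distance is at most $\eps$.

\begin{lemma}\label{lem:onesensor}
With probability $1-O(n^{-2})$, every vertex distinguishes $O(\log n)$ pairs from any family of disjoint close pairs.
\end{lemma}

\begin{proof}
By the Mecke formula, it is enough to prove the property with probability $1-2n^{-3}$ for a vertex $s$ added at a fixed position. Let $D_j$ be the set of vertices at graph distance $j$ from $s$. Let $U_j$ be the set of points of $\Lambda$ within distance $r$ of $D_0\cup\dots\cup D_{j-1}$, with $U_0=\emptyset$. At stage $j\ge1$ we expose $U_j\setminus U_{j-1}$, and the points found there form $D_j$. Define
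\[
R_j=\{z\in U_j\setminus U_{j-1}:\operatorname{dist}(z,D_{j-1})>r-\eps\},\qquad
R_j'=\{z\in\Lambda\setminus U_j:\operatorname{dist}(z,D_j\cap R_j)\le\eps\}.
\]
The region $R_j$ is known before stage $j$ and is exposed at that stage. The same holds for $R_j'$ and stage $j+1$. Suppose that $s$ distinguishes a close pair $\{u,v\}$ that does not contain $s$. Then $u\in D_j$ and $v\in D_{j+1}$ for some $j\ge1$, or the other way round. Since $v$ is not within distance $r$ of $D_{j-1}$, we have $u\in R_j$ and $v\in R_j'$. So it suffices to bound the number of vertices in $\bigcup_jR_j'$.

A ball of radius $r$ is covered by nine squares of side $2r/3$. The vertices in such a square form a clique, and so they belong to at most two of the sets $D_j$. Hence every point of $\Lambda$ is within distance $r$ of at most $18$ of these sets, and Observation~\ref{obs:Kneser} gives $\sum_j|R_j|\le36n\eps/r$. We now apply~\eqref{eq:exposure} twice, with $x=3\log n$. With probability at least $1-2n^{-3}$, the regions $R_j$ contain in total $X\le72n\eps/r+3\log n$ vertices, and the regions $R_j'$ contain at most
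\[
2\pi\eps^2X+3\log n=O(n\eps^3/r+\log n)=O(\log n)
\]
vertices.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Tessellate $\Lambda$ into $\Theta(n/\eps^2)$ squares with side between $\eps/3$ and $\eps/2$. Each of them independently contains exactly two vertices with probability $\Theta(\eps^4)$. Since $n\eps^2\ge n^{1/3}$, Chernoff's bound yields $\Omega(n\eps^2)$ disjoint close pairs. By Lemma~\ref{lem:onesensor},
\[
\beta(G)=\Omega(n\eps^2/\log n)=\Omega(n^{1/3}r^{2/3}/\log^{1/3}n).
\]

If $r>n^{1/3}$, this bound exceeds $n/r^2$. For $r\le n^{1/3}$ we recall the argument of~\cite[Section~5]{LMP}, which applies to both models. Take $\Theta(n/r^2)$ disjoint squares of side $3r$, and divide the central subsquare of side $r/10$ of each into $\Theta(r^4)$ cells of side $\Theta(1/r)$. With probability $\Omega(1)$, one of these cells contains exactly two vertices $u,v$. The symmetric difference of $\Bb(u,r)$ and $\Bb(v,r)$ has area $O(1)$, and it lies in the large square but outside the central one. With conditional probability $\Omega(1)$ it contains no vertex, and then only $u$ and $v$ themselves distinguish this pair. The large squares are independent, so Chernoff's bound gives $\beta(G)=\Omega(n/r^2)$.
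\end{proof}

\section{Outlook and open problems}

Theorem~\ref{thm:main} leaves logarithmic gaps. For $r\ge n^{1/4}\log^8n$ the two bounds differ by a factor $O(\log^{1/3}n)$. Our sensors are essentially random, and a more careful choice might gain this factor.

\begin{openproblem}
Fix $\delta>0$ and let $n^{1/4+\delta}\le r\le\sqrt n/4$. Is it true that a.a.s.\ $\beta(G)=\Theta(n^{1/3}r^{2/3}/\log^{1/3}n)$?
\end{openproblem}

In Lemma~\ref{lem:survival}, every dyadic scale makes the same contribution to our bound on the second moment. This suggests that a difference of one vertex between two neighbourhoods survives for $k$ steps with probability of order $1/\log k$. If so, some logarithmic factor is necessary for sparser graphs.

\begin{openproblem}
Fix $\delta>0$ and let $\log n\le r\le n^{1/4-\delta}$. Does $\beta(G)\,r^2/n$ tend to infinity, and at what rate?
\end{openproblem}

Finally, the proof of Lemma~\ref{lem:key} uses that two competing fronts in the plane meet at a single point.

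\begin{openproblem}
What is the metric dimension of random geometric graphs in dimension $d\ge3$?
\end{openproblem}

\end{document}
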